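\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\comp}{{\rm comp}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\title{Outgoing solutions via truncation of a divergent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galkowski--Zworski \cite{gz} proved that, for potentials which are Gevrey-2 at
infinity, the resolvent on the half-line continues meromorphically to a slit
half-plane. We give a short proof which uses only a formal series solution and
Gr\"onwall's inequality.
\end{abstract}

\maketitle

\section{Introduction}

On a half-line, continuing the resolvent amounts to continuing one solution of
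an ordinary differential equation. Consider
\[
P_V:=D_x^2+V(x),\quad x\in[1,\infty),\quad D_x:=-i\partial_x,
\]
with $V$ bounded and complex valued, and with the Dirichlet domain
$H^2\cap H^1_0$. If $V$ vanishes for large $x$, the relevant solution of
$(P_V-\lambda^2)f=0$ is the {\em outgoing} one, equal to $e^{i\lambda x}$ near
infinity, and {\em resonances} are the zeros of its value at $x=1$ -- see
\cite[Chapter 2]{res}. For other potentials asymptotics in powers of $1/x$ do not
single out $f$ when $\Im\lambda<0$, since the incoming wave $e^{-i\lambda x}$ is
then exponentially smaller than $e^{i\lambda x}$. The classical remedies are to
assume that $V$ decays exponentially, as in Dolph--McLeod--Thoe \cite{dmt}, or
that it is analytic in a sector, as in the method of complex scaling and in
Brown--Eastham \cite{be}.

Gajic and Warnick \cite{gaw} showed that Gevrey-2 regularity in the variable
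$1/x$ can be used instead. Galkowski and Zworski \cite{gz} then allowed Coulomb
decay and obtained the theorem stated below. Their proof, the only one we know
of, has four parts: a Borel--Laplace splitting of $V$ into an analytic and an
exponentially decaying term, complex scaling for the first term, extension of its
resolvent to exponentially weighted spaces, and analytic Fredholm theory for the
second term.

Here we bypass these four steps and construct $f$ directly. The equation has a
formal solution $e^{i\lambda x}x^\nu\sum a_nx^{-n}$, and one induction shows that
$a_n=\mathcal O(n!\rho^{-n})$ for $\rho<\min(\sigma,2|\lambda|)$, where $\sigma$
is the Gevrey constant of the potential. Stopping the sum at $n\approx\rho x$
solves the equation with a relative error of about $e^{-\rho x}$. A single
integral removes that error as soon as it is smaller than the incoming wave, that
is, when $\rho>-2\Im\lambda$. A suitable $\rho>0$ exists exactly when
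\begin{equation}
\label{eq:region}
\max(0,-2\Im\lambda)<\min(\sigma,2|\lambda|),
\end{equation}
and this is the region of \cite{gz}.

For the precise statement, let $G^{2,\sigma}([0,1])$, $\sigma>0$, consist of the
functions $W\in C^\infty([0,1])$ such that, for some $K$,
\begin{equation}
\label{eq:gev}
\sup_{[0,1]}|W^{(k)}|\le K\sigma^{-k}(k!)^2,\quad k=0,1,2,\dots,
\end{equation}
and put $\gamma^2:=\bigcap_{\sigma>0}G^{2,\sigma}$.

\medskip

\noindent
{\bf Theorem} (Galkowski--Zworski){\bf .} {\em Let $W\in G^{2,\sigma}([0,1])$ and
$V(x)=x^{-1}W(1/x)$. The family
\[
R_V(\lambda):=(P_V-\lambda^2)^{-1}:L^2_{\comp}([1,\infty))\to
L^2_{\loc}([1,\infty)),\quad \Im\lambda\gg1,
\]
has a meromorphic extension, with poles of finite rank, to
\[
\mathcal M_\sigma:=\{\lambda\in\CC\mid\Im\lambda>-\tfrac\sigma2\}\setminus
i(-\infty,0].
\]
If $W\in\gamma^2([0,1])$, it extends to all of $\CC\setminus i(-\infty,0]$.}

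\medskip

\noindent
{\bf Remarks.} 1. The tools are classical. The formal solution goes back to
Thom\'e, and correcting its partial sums by an integral equation is standard --
see Olver \cite[Chapter 7]{olv}. For truncation near the least term in equations
with analytic coefficients see Olde Daalhuis--Olver \cite{oo} and Costin--Kruskal
\cite{ck}. Exponentially accurate solutions are built from formal Gevrey series
in, for instance, Ramis--Sch\"afke \cite{rs}, and the cut-offs in \eqref{eq:defu}
are a variant of those in Borel's lemma. What we add is the observation that,
when the exponential rate is tracked, these tools give the whole theorem without
leaving the real $x$ axis.

\noindent
2. The competition between $|\lambda|$ and $-\Im\lambda$ in \eqref{eq:region}
appears as a heuristic in \cite[\S 1.2]{gaw}. The energy estimate in
Lemma~\ref{l:G} is a scalar form of one used in \cite[\S 3.1]{gz}. No result of
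either paper is assumed.

\noindent
3. The proof gives an explicit formula \eqref{eq:R} for the continuation. It
shows that, as for compactly supported potentials, the resonances are the zeros
of the holomorphic function $\lambda\mapsto f(1,\lambda)$.

\medskip

In \S\ref{s:formal} we estimate and truncate the formal solution. In
\S\ref{s:exact} we correct it to an exact solution, and in \S\ref{s:end} we write
down the resolvent. Throughout, $C$ and the constants in $\mathcal O(\cdot)$ are
independent of $x$, $t$, $N$ and are locally uniform in $\lambda$.

\section{Approximate solutions at infinity}
\label{s:formal}

This section turns the Gevrey bound into an exponentially accurate solution. For
$\lambda\neq0$ and $n\ge0$ put
\[
\nu:=\frac{W(0)}{2i\lambda},\qquad
\varphi_n(x,\lambda):=e^{i\lambda x}x^{\nu-n}.
\]

\begin{prop}
\label{p:approx}
Let $0<\rho<\sigma$. There is a function $u(x,\lambda)$, smooth in $x\ge1$ and
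holomorphic in $2|\lambda|>\rho$, such that
\begin{equation}
\label{eq:approx}
u=\big(1+\mathcal O(x^{-1})\big)\varphi_0,\qquad
r:=(P_V-\lambda^2)u=\mathcal O(xe^{-\rho x})\,\varphi_0 .
\end{equation}
\end{prop}

\begin{proof}
Let $W_0:=W$ and $W_{k+1}(y):=(W_k(y)-W_k(0))/y$. Then $y^kW_k(y)$ is the
remainder of order $k$ in the Taylor expansion of $W$ at $0$, so \eqref{eq:gev}
gives
\begin{equation}
\label{eq:Wk}
\sup_{[0,1]}|W_k|\le K\sigma^{-k}k!.
\end{equation}
Since $V(x)=2i\lambda\nu x^{-1}+x^{-2}W_1(1/x)$, differentiation shows that
\begin{equation}
\label{eq:Pphi}
(P_V-\lambda^2)\varphi_n=2i\lambda n\,\varphi_{n+1}
+\big(W_1(1/x)-c_n\big)\varphi_{n+2},\quad c_n:=(n-\nu)(n+1-\nu).
\end{equation}
Starting from $a_0:=1$, define for $N\ge1$
\[
b_N(y):=\sum_{n<N}a_nW_{N-n}(y)-c_{N-1}a_{N-1},\qquad
a_N:=-\frac{b_N(0)}{2i\lambda N}.
\]
Each $a_N$ is holomorphic in $\lambda\ne0$, and
\begin{equation}
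\label{eq:partial}
(P_V-\lambda^2)\sum_{n<N}a_n\varphi_n=b_N(1/x)\,\varphi_{N+1}.
\end{equation}
Indeed, for $N=1$ this is \eqref{eq:Pphi}. Adding $a_N\varphi_N$ to the sum
changes the right hand side to
\[
\big(b_N(1/x)-b_N(0)\big)\varphi_{N+1}+a_N\big(W_1(1/x)-c_N\big)\varphi_{N+2},
\]
which is $b_{N+1}(1/x)\varphi_{N+2}$ because
$b_N(y)-b_N(0)=y\sum_{n<N}a_nW_{N+1-n}(y)$.

To estimate $a_N$ and $b_N$, let $M_N:=\max_{n<N}|a_n|\rho^n/n!$. By
\eqref{eq:Wk} and $n!(N-n)!\le N!$,
\[
\frac{\rho^N}{N!}\sup_{[0,1]}|b_N|
\le M_N\Big(K\sum_{k\ge1}\Big(\frac\rho\sigma\Big)^k
+\frac{\rho(N+|\nu|)^2}{N}\Big)\le(\rho N+C)M_N.
\]
Hence $|a_N|\rho^N/N!\le M_N(\rho N+C)/(2|\lambda|N)$. As $\rho<2|\lambda|$, this
is at most $M_N$ for all $N\ge N_0$, with $N_0$ locally uniform in $\lambda$.
Thus $M_N\le M_{N_0}\le C$ for every $N$, and
\begin{equation}
\label{eq:ab}
|a_N|\le CN!\rho^{-N},\qquad \sup_{[0,1]}|b_N|\le CN\cdot N!\rho^{-N}.
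\end{equation}

Now fix $\chi\in C^\infty(\RR;[0,1])$ equal to $0$ on $(-\infty,0]$ and to $1$ on
$[1,\infty)$, and define $u$ by the locally finite sum
\begin{equation}
\label{eq:defu}
u:=\sum_{n\ge0}\chi(\rho x-n)\,a_n\varphi_n .
\end{equation}
It suffices to check \eqref{eq:approx} for $N\le\rho x\le N+1$, $N\ge1$, where
\[
u=\sum_{n<N}a_n\varphi_n+\chi(\rho x-N)\,a_N\varphi_N.
\]
The numbers $n!(\rho x)^{-n}$ are non-increasing in $n$ for $n\le N$, so by
\eqref{eq:ab}
\[
|u/\varphi_0-1|\le C\big((\rho x)^{-1}+2N(\rho x)^{-2}\big)\le Cx^{-1}.
\]
Since $N/x\le\rho$, we have $|\varphi_N'|+|\varphi_N''|\le C|\varphi_N|$.
Therefore \eqref{eq:partial}, \eqref{eq:ab} and Stirling's formula give
\[
\begin{split}
|r|&\le|b_N(1/x)\varphi_{N+1}|+C|a_N\varphi_N|
\le CN!(\rho x)^{-N}|\varphi_0|\\
&\le CN!N^{-N}|\varphi_0|\le CNe^{-N}|\varphi_0|
\le Cxe^{-\rho x}|\varphi_0|.\qedhere
\end{split}
\]
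\end{proof}

\section{Continuation of the resolvent}

The theorem will be read off from the following statement.

\begin{prop}
\label{p:exact}
Let $0<\rho<\sigma$ and
\[
\mathcal U_\rho:=\{\lambda\in\CC\mid\max(0,-2\Im\lambda)<\rho<2|\lambda|\}.
\]
There is a holomorphic family
$\mathcal U_\rho\ni\lambda\mapsto f(\cdot,\lambda)\in C([1,\infty))$ of solutions
to $(P_V-\lambda^2)f=0$ such that $f/\varphi_0\to1$ as $x\to\infty$.
\end{prop}

\subsection{Exact outgoing solutions}
\label{s:exact}

Let $x\mapsto G(x,t,\lambda)$ be the solution of $(P_V-\lambda^2)G=0$ with $G=0$
and $\partial_xG=1$ at $x=t$. As the equation is linear, $G$ is continuous in
$(x,t,\lambda)$ and entire in $\lambda$. Put
\[
T(\lambda)g(x):=\int_x^\infty G(x,t,\lambda)g(t)\,dt .
\]
This is an entire family of operators $L^2_{\comp}\to L^2_{\loc}$. For
$g\in L^2_{\comp}$, the function $T(\lambda)g$ vanishes for large $x$, and
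differentiating twice shows that it lies in $H^2$ and that
\begin{equation}
\label{eq:T}
(P_V-\lambda^2)T(\lambda)g=g.
\end{equation}
To apply $T(\lambda)$ to the error $r$ we need a bound on its kernel.

\begin{lemm}
\label{l:G}
For $\lambda\ne0$ and $1\le x\le t$ we have
$|G(x,t,\lambda)|\le Ct^Ce^{|\Im\lambda|(t-x)}$.
\end{lemm}

\begin{proof}
Let $v(x):=G(x,t,\lambda)$ and $E:=|\lambda v|^2+|v'|^2$, so that $E(t)=1$. We
have $v''=(V-\lambda^2)v$, $\big||\lambda|^2-\lambda^2\big|=2|\lambda||\Im\lambda|$
and $|V(x)|\le K/x$. Hence
\[
|E'|=2\big|\Re\big((|\lambda|^2-\lambda^2+V)\,v\,\overline{v'}\big)\big|
\le\Big(2|\Im\lambda|+\frac{K}{|\lambda|x}\Big)E,
\]
and Gr\"onwall's inequality gives
$|\lambda v(x)|^2\le E(x)\le t^{K/|\lambda|}e^{2|\Im\lambda|(t-x)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:exact}]
Take $u$ and $r$ from Proposition~\ref{p:approx}, and let
$\mu:=|\Im\lambda|-\Im\lambda$, so that $0\le\mu<\rho$ on $\mathcal U_\rho$. For
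$1\le x\le t$ we have
$|\varphi_0(t)|\le t^{|\nu|}e^{-(t-x)\Im\lambda}|\varphi_0(x)|$. With
Lemma~\ref{l:G} and \eqref{eq:approx} this gives
\[
|G(x,t,\lambda)r(t)|\le Ct^Ce^{\mu(t-x)-\rho t}|\varphi_0(x)|
\le Ct^Ce^{-(\rho-\mu)t}|\varphi_0(x)|.
\]
So the integral $T(\lambda)r$ converges and is $o(|\varphi_0|)$ as $x\to\infty$.
It is the limit of $T(\lambda)(\mathbf 1_{[1,L]}r)$ as $L\to\infty$, locally
uniformly in $(x,\lambda)\in[1,\infty)\times\mathcal U_\rho$. Consequently it is
holomorphic in $\lambda$ and satisfies \eqref{eq:T} with $g=r$, in the sense of
distributions and hence classically. Then $f:=u-T(\lambda)r$ has the required
properties.
\end{proof}

\subsection{End of the proof of the theorem}
\label{s:end}

Fix $0<\rho<\sigma$ and suppose first that $\Im\lambda\gg1$. Then
$\lambda\in\mathcal U_\rho$, and $P_V-\lambda^2:H^2\cap H^1_0\to L^2$ is
invertible because $V$ is bounded. The solution $f$ of Proposition~\ref{p:exact}
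is non-zero and decays exponentially. It lies in $H^2$, as
$f''=(V-\lambda^2)f$, and so injectivity forces $f(1,\lambda)\neq0$. For
$g\in L^2_{\comp}$ it follows that
\begin{equation}
\label{eq:R}
R_V(\lambda)g=T(\lambda)g-\frac{f(\cdot,\lambda)}{f(1,\lambda)}
\int_1^\infty G(1,t,\lambda)g(t)\,dt,
\end{equation}
since the right hand side belongs to $H^2$, vanishes at $x=1$, and is mapped to
$g$ by $P_V-\lambda^2$.

The set $\mathcal U_\rho$ is connected, and so is every intersection
$\mathcal U_\rho\cap\mathcal U_{\rho'}$: any point is joined to
$\{\Im\lambda\gg1\}$ by moving horizontally away from the imaginary axis and then
upwards. In particular the zeros of $f(1,\cdot)$ are isolated, and \eqref{eq:R}
continues $R_V(\lambda):L^2_{\comp}\to L^2_{\loc}$ meromorphically to
$\mathcal U_\rho$. At a pole $\lambda_0$, each singular Laurent coefficient is a
finite linear combination of the operators
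\[
g\mapsto\partial_\lambda^jf(\cdot,\lambda_0)
\int_1^\infty\partial_\lambda^kG(1,t,\lambda_0)g(t)\,dt,
\]
and so has finite rank.

By the identity theorem, the continuations for different $\rho$ agree on the
intersections. They therefore define a single meromorphic family on
$\bigcup_{0<\rho<\sigma}\mathcal U_\rho$, which is the set \eqref{eq:region}.
That condition says that $\Im\lambda>-\sigma/2$ and $|\lambda|>-\Im\lambda$, and
the last inequality fails precisely on $i(-\infty,0]$. The union is thus
$\mathcal M_\sigma$. When $W\in\gamma^2$ every $\rho>0$ is allowed, and the union
is $\CC\setminus i(-\infty,0]$.\qed

\end{document}
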